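# Neutron stars in extended scalar-Gauss-Bonnet gravity: stable phases and the scaling laws of their transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar field coupled both to matter and to the Gauss-Bonnet invariant produces additional neutron star branches and phase transitions between them. These were found numerically, and their stability was inferred from binding energies. We reduce the full radial perturbation problem to a self-adjoint system and use it to prove existence and stability for a general equation of state. Our main result concerns the Gaussian Gauss-Bonnet coupling with negative sign and large parameter $\beta$. However weak this coupling is, it turns every nondegenerate continuous onset of Damour-Esposito-Farèse scalarization into a first-order transition between two scalarized phases. The strongly scalarized phase begins at a distance of order $\beta^{-5/7}$ from the threshold mass, and it becomes the lighter phase at a distance of order $\beta^{-1/2}$. We also prove the conjectured coexistence of two stable branches for a weak Brans-Dicke coupling, and we find a further stable branch for dilatonic and shift-symmetric Gauss-Bonnet couplings.

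## I. Introduction

Neutron stars can carry a scalar field even in theories that agree with general relativity (GR) in weak fields. In the Damour-Esposito-Farèse (DEF) scalar-tensor theory (STT) this spontaneous scalarization is driven by matter [1]. In scalar-Gauss-Bonnet (sGB) gravity it is driven by curvature [2].

Staykov, Yordanov, Doneva and Yazadjiev [3] combined the two kinds of coupling and solved the static equations numerically for the MPA1 equation of state (EoS). For a Gaussian sGB coupling with a Brans-Dicke (BD) term they found a branch that exists only above a minimal mass. With a DEF term they found a jump between two scalarized branches, for the negative sign of the sGB coupling and in a short range of the DEF parameter. They assigned stability from cusps of the binding energy and called for a rigorous linear analysis.

Related transitions have been described by catastrophe and Landau theory [4,5], including the case of a linear matter coupling in STT [6]. First-order transitions are also known numerically in pure sGB gravity [7,8], where Ref. [8] remarks that the usual stability arguments are not proofs. Perturbation results include ghost and gradient conditions for Horndeski stars [9], radial equations for black holes [10], and numerical radial modes of particular stars [11]. A rigorous turning point theory is available in GR [12]. We know of no proof that a scalarized sGB star is radially stable.

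In this paper we give such proofs. We first derive an exact stability criterion for arbitrary couplings (Theorem 1). We then show that the sGB-DEF transition of Ref. [3] needs no tuning of the DEF parameter when $\beta$ is large, and we obtain its scaling laws and its dependence on the sign of the coupling (Theorem 2). It is caused by a term $|D|^{-3}$ in the energy, where $D$ is the scalar charge, so a polynomial Landau ansatz does not capture these laws. Finally we treat the couplings that break the symmetry $\varphi\to-\varphi$ (Theorem 3). Stability always means linear radial stability.

Section II contains the field equations and Section III the perturbation theory. The couplings are listed in Section IV and the results are proved in Section V. Technical steps are in the Appendices.

## II. Field equations and regularity conditions

The Einstein frame action is

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2(\nabla\varphi)^2+F(\varphi)\,\mathcal G\big]+S_{\rm matter}\big(A^2(\varphi)g_{\mu\nu}\big),\tag{1}$$

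where $\mathcal G$ is the Gauss-Bonnet invariant and $F=\lambda^2f$. The functions $F$ and $A>0$ are smooth, and $\alpha=d\ln A/d\varphi$.

The EoS gives the Jordan frame baryon mass density $\tilde n$ as a function of the specific enthalpy $\tilde h$, with $d\tilde p=\tilde n\,d\tilde h$ and $\tilde\rho=\tilde h\tilde n-\tilde p$. We assume that $\tilde n$ is locally Lipschitz, vanishes for $\tilde h\le1$, and is smooth with positive derivative for $\tilde h>1$. We also assume that $c_s^2=d\tilde p/d\tilde\rho$ is bounded. We write $\rho=A^4\tilde\rho$, $p=A^4\tilde p$ and $q=4\pi(\rho-3p)$.

Take $ds^2=-N^2dt^2+L^2dx^2+r^2d\Omega^2$. A prime denotes the proper radial derivative $d/d\ell=L^{-1}\partial_x$. Define

$$\Phi=\ln N,\quad \Gamma=r',\quad V=\partial_tr/N,\quad X=1-\Gamma^2,\quad W=r\Gamma+2XF'.$$

The fluid is described by the enclosed baryon mass $B$, with $4\pi r^2A^3\tilde n=[B'^2-(\partial_tB/N)^2]^{1/2}$. The Gauss-Bonnet density is an exact form:

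$$NLr^2\mathcal G\,dt\wedge dx=8\,d\big[(X+V^2)(N'dt+N^{-1}\partial_tL\,dx)-2V\,d\Gamma\big].\tag{2}$$

Up to boundary terms, therefore, $S=\int(\mathcal T-\mathcal U)\,dt\,dx$ with

$$\mathcal U=-W\partial_xN+\tfrac12NL\big[r^2(8\pi\rho+\varphi'^2)-1-\Gamma^2\big],\tag{3}$$

$$\begin{aligned}\mathcal T={}&-\Big[rV+\frac{2(X+V^2)\partial_tF}{N}\Big]\partial_tL+\frac{Lr^2(\partial_t\varphi)^2}{2N}-\frac{NLV^2}2\\&+2F'V^2\partial_xN+4V(\partial_tF\,\partial_x\Gamma-\partial_xF\,\partial_t\Gamma).\end{aligned}\tag{4}$$

For static fields introduce

$$k=X/r^2,\quad k_1=\Gamma\Phi'/r,\quad k_2=-r''/r,\quad k_3=N''/N,$$

$$y=1-4\Gamma F'/r,\quad y_0=1-4\Phi'F',\quad y_1=1-4F'',\quad Z=ry,\quad Y=Z\Gamma+2XF'.$$

The field equations of Ref. [3] become

$$2yk_2+y_1k=8\pi\rho+\varphi'^2,\tag{5}$$

$$2yk_1-y_0k=8\pi p+\varphi'^2,\tag{6}$$

$$yk_3+y_1k_1-y_0k_2=8\pi p-\varphi'^2,\tag{7}$$

$$(Nr^2\varphi')'=2F_\varphi(XN')'+Nr^2q\,\alpha.\tag{8}$$

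Here $(XN')'=Nr^2(kk_3+2k_1k_2)=-Nr^2\mathcal G/8$. Hydrostatic equilibrium means that $\mu=NA\tilde h$ is constant in the star. We shall need the two functions

$$\Delta=1-\frac{4F_\varphi^2k}{y^2}(4yk_1+y_0k),\qquad K=1+\frac{4F_\varphi^2k}{y^2}(4yk_2-y_1k).\tag{9}$$

Section III shows that $\Delta/K$ is the squared radial speed of scalar waves.

A **regular star** is a static solution with a regular center, $\Gamma>0$, a surface where $\tilde h'<0$, an asymptotically flat vacuum exterior, and $y,\Delta,K>0$ everywhere. At infinity $N\to1$, $X\simeq2M/r$, $\varphi\simeq\varphi_\infty+D/r$ and $B=M_b$. Thus $M$ is the Einstein frame ADM mass. Physical stars have $\varphi_\infty=0$, and other values serve only as auxiliary solutions.

Equation (5) reads $ry\,dX/dr+y_1X=r^2(8\pi\rho+\varphi'^2)$, and $k(0)=8\pi\rho/(3y)>0$. Hence $X>0$ for $r>0$. Equation (6) reads $2Y\Phi'=X+r^2(8\pi p+\varphi'^2)$, and $Y\simeq yr$ near the center. Hence $Y>0$ and $\Phi'>0$ as well.

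At the center, with $\varrho=8\pi\rho/3$, the equations reduce to

$$y+4F_\varphi^2\Big(\frac{\varrho^2}{y^3}+\frac{8\pi p\varrho}{y^2}\Big)=1-\frac43F_\varphi\alpha q.\tag{10}$$

This is the quartic condition of Ref. [3], with $\Lambda_2=\varrho/y$. Its left side is convex for $y>0$, and its $y$-derivative equals $\Delta(0)$. So at most one root is admissible, and the central scalar speed vanishes when two positive roots merge.

**Lemma 1.** *Near a regular star, the solutions with a regular center are regular stars labeled by the central values $(\varphi_c,\tilde h_c)$. The quantities $M,M_b,D,\varphi_\infty$ depend smoothly on these labels and on any parameter that enters the equations smoothly. The label derivatives of $\varphi$ and $(1+r^{-3})B$ at fixed $r\in[0,\infty]$ are jointly continuous, and outside the star they are smooth in $1/r$. The same holds for the equations written in terms of $v=\varphi/d$, whenever these extend smoothly to $d=0$.*

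The proof is in Appendix A.

Write (3) as $\mathcal U=N\mathcal C-\partial_x(NW)$, so that $\mathcal C=0$ is the Hamiltonian constraint. Vary $L,r,\varphi,B$ about a static solution and put $\psi=\delta\varphi$, $\eta=\delta B$. The Euler-Lagrange terms vanish, which leaves $N\delta\mathcal C=\partial_x\Theta$ with

$$\Theta=N\big(Z\delta\Gamma+2X\delta F'+r^2\varphi'\psi\big)-N'\big(Z\delta r+2XF_\varphi\psi\big)+\mu\eta.\tag{11}$$

Here $\delta F'$ is the variation of $F'$. Since $\Theta$ vanishes at the center, the linearized constraint is $\Theta=0$. For static variations, its value at infinity gives the first law

$$dM=\mu\,dM_b-D\,d\varphi_\infty.\tag{12}$$

If a parameter of the theory is varied too, the integral of the explicit variation of $\mathcal U$ is added on the right.

## III. Radial perturbations and the stability criterion

Choose $x=\ell$ on the background and put $c=\delta L$. The Gauss-Bonnet term mixes the highest derivatives of the scalar field and the metric. This mixing disappears in the gauge

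$$Z\delta r+2XF_\varphi\psi=0,\qquad\text{that is,}\qquad\delta r=-s\psi,\quad s=2rkF_\varphi/y.\tag{13}$$

A radial displacement $\delta x$ changes the first expression by $Y\delta x$, so this gauge is available on every regular star. A change of time coordinate keeps the metric diagonal. The constraint $\Theta=0$ is now algebraic:

$$Yc=(sZ'-2F_\varphi X'+r^2\varphi')\psi+\mu\eta/N.\tag{14}$$

After one integration by parts, the quadratic part of (4) is

$$N^{-1}\Big[-c_t\,(Z\delta r_t+2XF_\varphi\psi_t)-\tfrac12y_1\delta r_t^2+4r''F_\varphi\psi_t\,\delta r_t+\tfrac12r^2\psi_t^2\Big].$$

By (13) this equals $r^2K\psi_t^2/(2N)$. The fluid adds $\mu\eta_t^2/(2N^2B')$, and $\delta N$ only multiplies the constraint. The action for $\Psi=(\psi,\eta)$ is therefore

$$S_2=\frac12\int dt\,\big(T[\partial_t\Psi]-Q[\Psi]\big),\qquad T=\int\Big(\frac{r^2K}N\psi^2+\frac{\mu\,\eta^2}{N^2B'}\Big)d\ell.\tag{15}$$

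Here $Q=\int\delta^2\mathcal U\,d\ell$ is taken at fixed $N$, with (13) and (14) inserted. It is written out in Appendix B. Its part quadratic in derivatives is

$$Q_0=\int\Big(Nr^2\Delta\,\psi'^2+\frac{\mu c_s^2}{B'}\eta'^2\Big)d\ell.\tag{16}$$

Let $\mathcal H$ be the space of pairs with finite $Q_0$ such that $\psi(\infty)=0$ and $\eta$ vanishes at the center, at the surface and outside the star. The surface condition expresses baryon conservation.

Appendix B shows that (15) is equivalent to the linearized field equations and defines a self-adjoint operator. Exponentially growing modes exist exactly when $Q$ takes a negative value, and we then call the star **unstable**. We call it **stable** if $Q$ is positive definite on $\mathcal H$. In that case energy conservation bounds $T[\partial_t\Psi]+Q_0[\Psi]$ for all time.

The sign of $Q$ is decided by a version of Jacobi's classical condition [13]. At fixed areal radius define

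$$J(r)=\det\frac{\partial(\varphi(r),B(r))}{\partial(\varphi_c,\tilde h_c)}.\tag{17}$$

Near the center $J\simeq\frac{4\pi}3r^3A^3\,d\tilde n/d\tilde h>0$. Rescaling $\varphi$ does not change $J$.

**Theorem 1.** *For any couplings and any regular star:*

*(a) The star is stable if and only if $J>0$ on $(0,\infty]$.*

*(b) If $J>0$ on $(0,\infty)$, there is no growing mode.*

*(c) If $J(\infty)\ne0$ and the star is not stable, it is unstable.*

The proof is in Appendix B. We call a star **marginal** if $J>0$ on $(0,\infty)$, $J(\infty)=0$ and $\lim_{r\to\infty} rJ>0$.

**Corollary 1.** *(i) A star close to a marginal one is stable if $J(\infty)>0$, has no growing mode if $J(\infty)=0$, and is unstable if $J(\infty)<0$.*

*(ii) In a connected family of regular stars with $J(\infty)\neq0$, either all are stable or all are unstable.*

*Proof.* (i) By Lemma 1, for nearby stars $J$ is positive up to a large fixed radius and decreasing beyond it. Theorem 1 then applies.

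(ii) Stability is an open condition by Theorem 1(a) and Lemma 1. Instability is open too. A pair with $Q<0$ can be chosen smooth and compactly supported, with $\eta=0$ near the surface, and its $Q$ is continuous in the background. By Theorem 1(c) there is no third case. ∎

Along a branch $\varphi_\infty=0$ on which $d\varphi_\infty\ne0$, the number $J(\infty)$ is a nonzero multiple of the derivative of $M_b$. Such a branch, once stable and as long as it is regular, stays stable up to the next critical point of the mass. It becomes unstable there if the derivative changes sign.

## IV. Choice of the coupling functions

We use the couplings and labels of Ref. [3]:

- **sGB-SS:** $F=\dfrac{\epsilon\lambda^2}{2\beta}\big(1-e^{-\beta\varphi^2}\big)$, with $\epsilon=\pm1$ and $\beta>0$.
- **sGB-EdGB:** $F=\lambda^2e^{2\beta_{\rm EdGB}\varphi}/(2\beta_{\rm EdGB})$.
- **sGB-shift-sym:** $F=\lambda^2\varphi$.
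- **STT-BD:** $A=e^{\gamma_{\rm BD}\varphi}$.
- **STT-DEF:** $A=e^{\gamma_{\rm DEF}\varphi^2/2}$.

## V. Analytical results

### A. Limiting cases: scalarization thresholds and large $\beta$

All GR stars used below are assumed stable within GR. By Theorem 1 this means $\partial B/\partial\tilde h_c>0$ on $(0,\infty]$. Their mass is denoted $M_{\rm GR}(M_b)$.

Let $F$ and $A$ be even, with $A(0)=1$. A **threshold** is such a GR star, with masses $M_*$ and $M_{b*}$, on which

$$(Nr^2\chi')'=\big[2F_{\varphi\varphi}(0)(XN')'+\alpha_\varphi(0)Nr^2q\big]\chi\tag{18}$$

has a regular solution $\chi>0$ with $\chi\simeq1/r$ at infinity. Then $J=[\chi/\chi(0)]\,\partial B/\partial\tilde h_c$, so the star is marginal. Since $\lim rJ=\det\partial(D,M_b)/\partial(\varphi_c,\tilde h_c)$, the pair $(D,M_b)$ gives positively oriented coordinates on nearby solutions. By symmetry,

$$\varphi_\infty=D\,H(D^2,M_b),\qquad H=-\vartheta+bD^2+\dots,\qquad\vartheta=a(M_b-M_{b*}),\tag{19}$$

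with $H$ smooth. We call the threshold **continuous** if $a\ne0$ and $b>0$. This is the usual nondegenerate second-order onset. For the DEF model with the MPA1 EoS, the low-mass onset is found numerically to be continuous for $-12.3\lesssim\gamma_{\rm DEF}\lesssim-4.35$ [14].

Suppose a small source $\mathcal S$ is added to the right side of (8). Multiplying by $\chi$ and integrating shows that, to first order at the threshold,

$$\delta\varphi_\infty=\int\chi\,\mathcal S\,d\ell.\tag{20}$$

In pure sGB-SS gravity, $\beta$ first enters through $\mathcal S=-\beta D^3\chi^2(Nr^2\chi')'$. Hence $b=b_0+3\beta\int Nr^2\chi^2\chi'^2d\ell$, with $b_0$ independent of $\beta$. A threshold of that theory with $a\ne0$ is therefore continuous exactly when $\beta$ exceeds a critical value, in agreement with the numerical results of Ref. [8].

The second limit is $\beta\to\infty$ for sGB-SS, with $\ln A=\gamma_{\rm BD}\varphi+\gamma_{\rm DEF}\varphi^2/2$. In terms of $u=\sqrt\beta\,\varphi$, the equations are smooth in $1/\beta$ and $\sqrt\beta\,\gamma_{\rm BD}$. When both vanish, the metric is that of a GR star and $u$ solves the Euler-Lagrange equation of

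$$E[u]=\int Nr^2\Big[\frac12u'^2+\frac12\gamma_{\rm DEF}\,q\,u^2+\frac{\epsilon\lambda^2}8\mathcal G\,e^{-u^2}\Big]d\ell.\tag{21}$$

We used $\int Nr^2\mathcal G\,d\ell=0$, which also gives $E[0]=0$.

**Lemma 2.** *Suppose that on a GR star $E$ attains a negative minimum at $\bar u$, among functions vanishing at infinity. Let $(M_b,1/\beta,\sqrt\beta\gamma_{\rm BD})$ be close to its limiting value. Then there is a regular star with $\varphi_\infty=0$ and no growing mode. As the limit is approached, $\sqrt\beta\,\varphi\to\bar u$ and*

$$M=M_{\rm GR}(M_b)+\big(E[\bar u]+o(1)\big)/\beta.\tag{22}$$

*Proof.* Label the regular solutions of the limiting equation by $u_c$, and write $u\simeq u_\infty+\hat D/r$. They exist for all real $u_c$, and $u_\infty$ is analytic in $u_c$. Along this family $dE=-\hat D\,du_\infty$. If $u_\infty$ vanished identically, we would have $E[\bar u]=E[0]=0$. So $u_\infty\simeq C(u_c-\bar u_c)^n$ for some $n\ge1$ and $C\ne0$.

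The second variation at $\bar u$ is nonnegative, so Jacobi's necessary condition gives $\partial u/\partial u_c>0$ at every finite radius. In the limit, $J=(\partial u/\partial u_c)(\partial B/\partial\tilde h_c)$. If $n=1$, then $J>0$ on $(0,\infty]$, and the implicit function theorem gives a stable star.

If $n\ge2$, then $\partial u/\partial u_c$ is a positive decaying solution of the linearized equation. Hence $d\hat D/du_c>0$ and the limiting star is marginal. The function $u-u_\infty$ is an admissible competitor, and

$$E[u-u_\infty]=E[u]+\hat Du_\infty+O(u_\infty^2),\qquad d(E+\hat Du_\infty)=u_\infty\,d\hat D.$$

Since $2n>n+1$, the difference $E[u-u_\infty]-E[\bar u]$ has the sign of $C(u_c-\bar u_c)^{n+1}$. Minimality forces $n$ to be odd and $C>0$. So $u_\infty$ passes from negative to positive values. By Lemma 1 it still does so, at fixed $M_b$, for nearby parameters. It therefore has a zero with nonnegative slope. There $J(\infty)\ge0$, and Corollary 1(i) excludes growing modes.

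Finally, apply (12) with $1/\beta$ as the varied parameter. The explicit derivative of $\mathcal U$ integrates to $E$, which gives (22). ∎

Since $|\bar u|$ is also a minimizer, we may take $\bar u\ge0$. Uniqueness for the differential equation then gives $\bar u>0$ and $\hat D>0$.

### B. "sGB-SS + STT-DEF": the first-order transition

**Theorem 2.** *Let the pure DEF model have a continuous threshold, with $M_*$, $b$ and $\vartheta$ as in (19). Add the sGB-SS coupling with any $\lambda\ne0$, and put*

$$\kappa=\tfrac92\sqrt\pi\,\lambda^2M_*^2.$$

*There are constants $C,D_1,\vartheta_1>0$, independent of $\beta$, such that the following holds for all sufficiently large $\beta$.*

*(a) There is a smooth branch of regular stars, labeled by $C/\sqrt\beta\le D\le D_1$, on which*

$$\vartheta=bD^2-\frac{\epsilon\kappa}{(\sqrt\beta D)^5}+o\big(D^2+(\sqrt\beta D)^{-5}\big).\tag{23}$$

*The error refers to $D\to0$ and $\sqrt\beta D\to\infty$, and the formula may be differentiated twice with respect to $\ln D$. The stars are stable where $d\vartheta/dD>0$ and unstable where $d\vartheta/dD<0$.*

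*(b) For $\epsilon=+1$ this branch is stable and has no turning point. For $\epsilon=-1$ it has exactly one turning point, at*

$$D_f\simeq\Big(\frac{5\kappa}{2b}\Big)^{1/7}\beta^{-5/14},\qquad\vartheta_f\simeq\frac{7b}5\Big(\frac{5\kappa}{2b}\Big)^{2/7}\beta^{-5/7}.\tag{24}$$

*The DEF-like part $D>D_f$ is stable, and the intermediate part $D<D_f$ is unstable.*

*(c) For $\epsilon=-1$, the functional (21) on the threshold star attains a negative minimum $-E_*$. For every $|\vartheta|<\vartheta_1$ there is an sGB-like star with no growing mode and with positive charge of order $\beta^{-1/2}$. All three kinds of star coexist for $\vartheta_f<\vartheta<\vartheta_1$.*

*(d) Let $\epsilon=-1$ and $\vartheta=\sigma/\sqrt\beta$, with $\sigma>0$ fixed. As $\beta\to\infty$, the quantity $\beta(M-M_{\rm GR})$ tends to $-E_*$ for the sGB-like star and to $-\sigma^2/(4b)$ for the DEF-like star. The lighter of the two phases therefore changes at*

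$$\vartheta_c\simeq2\sqrt{bE_*/\beta},\tag{25}$$

*where the charge jumps from order $\beta^{-1/2}$ to $[4E_*/(b\beta)]^{1/4}$.*

The mechanism is as follows. When $\sqrt\beta D$ is large, the Gaussian switches the sGB coupling off inside the star. The coupling returns at $r\sim\sqrt\beta D$, where $\varphi\simeq D/r$ and $\mathcal G\simeq48M^2/r^6$. This distant shell shifts $\varphi_\infty$ by

$$-12\epsilon\lambda^2M_*^2D\int_0^\infty e^{-\beta D^2/r^2}\frac{dr}{r^6}=-\epsilon\kappa\beta^{-5/2}D^{-4}.$$

*Proof.* (a) The matching is carried out with error estimates in Appendix C.

(b) For $\epsilon=+1$, the leading part of $d\vartheta/d\ln D$ is $2bD^2+5\kappa(\sqrt\beta D)^{-5}>0$. For $\epsilon=-1$, the leading part of the second derivative is $4bD^2+25\kappa(\sqrt\beta D)^{-5}>0$. Both dominate the error if $C$ is large and $D_1$ is small. In the second case the first derivative changes sign once, where $2bD^2\simeq5\kappa(\sqrt\beta D)^{-5}$. This gives (24).

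(c) By (18), the first two terms of (21) equal $\frac12\int Nr^2\chi^2[(u/\chi)']^2d\ell$. This form is nonnegative, has kernel spanned by $\chi$, and differs from the Dirichlet form by a compact term. It is therefore coercive on a complement of $\chi$.

The last term of (21) is bounded, and it is weakly continuous by dominated convergence. For large $w$ the integral $E[w\chi]$ is dominated by $r\sim w$:

$$E[w\chi]\simeq6\epsilon\lambda^2M_*^2\int_0^\infty e^{-w^2/r^2}\frac{dr}{r^4}=\frac{\epsilon\kappa}{3w^3}.$$

Thus $\inf E<0$ when $\epsilon=-1$.

Write a minimizing sequence as $u_n=w_n\chi+v_n$, with $v_n$ in the complement. Then $v_n$ is bounded. If $|w_n|\to\infty$ along a subsequence, then $e^{-u_n^2}\to0$ at every $r>0$ and $\liminf E[u_n]\ge0$, a contradiction. So the sequence is bounded, and a weak limit is a minimizer.

Lemma 2 now gives the sGB-like stars on a mass interval independent of $\beta$. At both ends of the branch (23), $\vartheta$ exceeds a positive constant independent of $\beta$. Coexistence follows if $\vartheta_1$ is small enough.

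(d) The first limit is (22). On the DEF-like part, $bD^2\simeq\sigma/\sqrt\beta$. Appendix C shows that $M$ equals the mass of a pure DEF solution with the same $M_b$ and with charge $D(1+o(1))$, up to $O(\beta^{-3/2})$. Integrating (12) at fixed $M_b$ and using (19) gives

$$M-M_{\rm GR}=\tfrac12\vartheta D^2-\tfrac34bD^4+o(1/\beta)=-\frac{\sigma^2+o(1)}{4b\beta}.\qquad∎$$

To leading order, (23) is the condition for a critical point of

$$M_{\rm GR}-\frac12\vartheta D^2+\frac14bD^4+\frac{\epsilon\kappa}{3\beta^{5/2}|D|^3}.$$

For $\epsilon=-1$ the last term creates the barrier between the two phases. This accounts for the difference between the two signs observed in Ref. [3].

### C. "sGB-SS + STT-BD": two coexisting stable branches

Deform an even theory smoothly with a parameter $\nu$, keeping $A(0)=1$, so that $F_\varphi(0)=\nu f_1$ and $\alpha(0)=\nu\alpha_1$. By (20), $\partial\varphi_\infty/\partial\nu$ at a threshold equals

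$$I=\int\big(\alpha_1Nr^2q\chi-2f_1XN'\chi'\big)d\ell.\tag{26}$$

The result is an imperfect pitchfork, a picture used phenomenologically for STT in Refs. [1,6]. Here it follows from the field equations, together with dynamical stability.

**Theorem 3.** *Let the threshold be continuous and $I\ne0$. Choose the sign of $\varphi$ so that $I\nu>0$. In a fixed neighborhood of the threshold and for small $\nu$, there is a value*

$$\vartheta_f\simeq3b^{1/3}(I\nu/2)^{2/3}\tag{27}$$

*with the following properties. For $\vartheta<\vartheta_f$ there is exactly one star, and it is stable. For $\vartheta>\vartheta_f$ there are exactly three, with charges $D_-<0<D_m<D_+$. The outer two are stable, the middle one is unstable, and $M_-<M_+<M_m$.*

*Proof.* Let $P(D)$ denote $\varphi_\infty$ at fixed $\vartheta$ and $\nu$. Work in a box $|D|\le D_1$, $|\vartheta|\le bD_1^2/2$, with $D_1$ small and $\nu$ much smaller. There $P=DH+\nu\tilde I$, with $\tilde I$ smooth and close to $I$. In particular $P(-D_1)<0$, while $P(0)$ and $P(D_1)$ are positive.

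At a multiple zero, $\partial_DP=0$ gives $\vartheta\simeq3bD^2+O(\nu)$, and then $P=0$ gives $2bD^3\simeq I\nu$. Rescale $D$ by $|\nu|^{1/3}$ and $\vartheta$ by $|\nu|^{2/3}$. The function $P/|\nu|$ converges smoothly to $-\vartheta D+bD^3+|I|$. By the implicit function theorem there is exactly one multiple zero. It is a fold with $D>0$, located at (27).

At $\vartheta=-bD_1^2/2$ the function $P$ is increasing and has one negative zero. The number of zeros can change only at the fold, where two positive zeros appear. The slopes at the three zeros have signs $+,-,+$. Since $J(\infty)$ is a positive multiple of $\partial_DP$, Corollary 1(i) gives the stability statements.

By (12), $\mathcal E=M+DP$ satisfies $\partial_D\mathcal E=P$, and it equals $M$ at the zeros. Hence $M_+<M_m$. Also $P(D)+P(-D)>0$, so $\mathcal E(D_+)>\mathcal E(-D_+)$. Since $D_-$ minimizes $\mathcal E$ on $D\le0$, we obtain $M_+>M_-$. ∎

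For the BD coupling, $\nu=\gamma_{\rm BD}$, $\alpha_1=1$ and $f_1=0$. Then $I>0$ whenever $\rho\ge3p$ in the threshold star. For $a>0$, the branch with $\varphi\gamma_{\rm BD}>0$ has a minimal mass, which exceeds the threshold by an amount proportional to $|\gamma_{\rm BD}|^{2/3}$. Its strongly scalarized part is stable and its GR-like part is unstable. The branch with $\varphi\gamma_{\rm BD}<0$ is stable and more tightly bound.

This proves the assignment conjectured in Ref. [3] for small $\gamma_{\rm BD}$. Under the conditions stated after Corollary 1, both stable branches remain stable up to their next critical mass.

For large $\beta$, coexistence far from the threshold needs no such conditions. Take any compact interval of masses on which the GR stars are tachyonically unstable, meaning that the quadratic part of $E$ takes negative values. With $\gamma_{\rm DEF}=0$ the functional $E$ is coercive, so it attains a negative minimum at a pair $\pm\bar u$. Apply Lemma 2 and compactness. For large $\beta$ and small $\sqrt\beta|\gamma_{\rm BD}|$, every mass in the interval then carries two stars with charges of opposite sign and no growing modes.

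### D. "sGB-EdGB + STT-DEF": an additional stable branch

Start from a continuous DEF threshold and add the dilatonic or the shift-symmetric coupling. Now $\nu=\lambda^2$, $f_1=1$ and $\alpha_1=0$. If $\gamma_{\rm DEF}<0$ and $\rho\ge3p$, Eq. (18) gives $\chi'\le0$, so $I>0$.

Theorem 3 shows that for small $\lambda$ the branch connected to the weakly scalarized stars has $D<0$. There is also a second branch with $D>0$, separate from the first near the threshold. It begins at $\vartheta_f\propto\lambda^{4/3}$, and its strongly scalarized part is stable. This branch is not reported in Ref. [3].

## VI. Conclusions

We reduced the radial perturbations of stars in extended sGB gravity to a self-adjoint problem and used it to prove the existence and stability of coexisting scalarized phases. At large $\beta$, the negative Gaussian coupling produces a first-order transition near every continuous DEF threshold. The exponents $5/7$ and $1/2$ do not depend on the EoS, on $\lambda$ or on $\gamma_{\rm DEF}$. The coexistence interval does not shrink as $\beta\to\infty$.

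Theorem 1 holds at any coupling strength. Theorems 2 and 3 are asymptotic, and we have not computed how large $\beta$ or how small $\nu$ must be. For the particular models plotted in Ref. [3], stability can be decided by evaluating (9) and (17) with a static code. Nonradial and nonlinear stability remain open. Since (23) relies on the $1/r$ tail of the field, a massive scalar would need a separate analysis.

## Appendix A: Proof of Lemma 1

*Center.* Put $w=\varphi'/r$ and $j=\Phi'/r$. Equation (6) gives

$$j=\frac{k+8\pi p+r^2w^2}{2(y\Gamma+2r^2kF_\varphi w)}.$$

Define $P_1=w-2F_\varphi kj$ and $P_2=(r-W)/r^3=k/(1+\Gamma)-2F_\varphi kw$. At $r=0$ one finds $\det\partial(P_1,P_2)/\partial(w,k)=y\Delta/2\ne0$. So $w$ and $k$ are smooth functions of $(P_1,P_2,\varphi,\tilde h,r^2)$. Equation (8), the constraint $\mathcal C=0$ and hydrostatic equilibrium become

$$\frac{d(r^3P_1)}{dr}=r^2(q\alpha+r^2R_1),\qquad\frac{d(r^3P_2)}{dr}=r^2(4\pi\rho+r^2R_2),$$

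$$\frac{d\varphi}{dr}=\frac{rw}\Gamma,\qquad\frac{d\ln\tilde h}{dr}=-\frac{r(j+\alpha w)}\Gamma,$$

with smooth $R_i$. Integrate from zero and insert the last two integrals into the first two. The resulting fixed point problem for $(P_1,P_2)$ on $[0,r_0]$ has Lipschitz constant $O(r_0^2)$. It has a unique solution, smooth in all parameters.

*Finite radii.* Equation (6) determines $\Phi'$. Given the other equations, its derivative is equivalent to (7) by the Bianchi identity. Eliminate $k_2$ and $k_3$ using (5) and (7). They depend on $\varphi''$ through $y_1$, with

$$\frac{\partial k_2}{\partial\varphi''}=\frac{2F_\varphi k}y,\qquad\frac{\partial k_3}{\partial\varphi''}=\frac{4F_\varphi k_1}y+\frac{2F_\varphi ky_0}{y^2}.$$

The coefficient of $\varphi''$ in (8) is then $Nr^2\Delta$, so the system is regular. Near the surface we use $\tilde h$ as the independent variable. The EoS then enters only through fixed continuous functions of that variable, and the dependence on parameters stays smooth. Derivatives at fixed $r$ are continuous across the surface because $\tilde n$ vanishes there.

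*Infinity.* Put $z=1/r$, $X=2mz$, $\Pi=-r^2\varphi'$ and $\Omega=r^2\Phi'$. Then $y=1+4\Gamma F_\varphi\Pi z^3$, and the vacuum equations are

$$\begin{gathered}\varphi_z=\frac\Pi\Gamma,\qquad\Omega=\frac{m+\Pi^2z/2}{y\Gamma-4mF_\varphi\Pi z^4},\qquad y\,m_z=-\frac{\Pi^2}2-4m\Gamma(F_\varphi\Pi z^3)_z,\\ \Pi_z=\frac{\Omega\Pi}\Gamma-4F_\varphi\Big[(m\Omega z^3)_z-\frac{m\Omega^2z^3}\Gamma\Big].\end{gathered}\tag{A1}$$

This system is smooth at $z=0$, where $(\varphi,\Pi,m)=(\varphi_\infty,D,M)$. All three steps apply to the rescaled equations after the scalar equation is divided by $d$. ∎

## Appendix B: The quadratic form and the proof of Theorem 1

*Equivalence with the field equations.* Every linearized solution can be brought to the form (13)-(14), and it then makes (15) stationary.

Conversely, take a solution of (15). In the unreduced action the lapse perturbation appears as $\int(\delta N/N)'\,\Theta\,d\ell$, and $\partial\Theta/\partial c=-NY\neq0$. The equation for $c$ therefore defines $\delta N$. The equations for $\delta N$, $c$ and $\eta$ now hold. So does $E_\varphi-sE_r=0$, where $E_\varphi$ and $E_r$ are the linearized Euler-Lagrange expressions for $\varphi$ and $r$. The time component of the Bianchi identity and regularity at the center give the $tx$ equation. The radial component then gives $\Gamma E_r+\varphi'E_\varphi=0$. Since $\Gamma+s\varphi'=Y/Z>0$, both expressions vanish.

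*The form $Q$.* Put

$$\delta\varphi'=\psi'-\varphi'c,\qquad\delta F'=F_\varphi\delta\varphi'+F_{\varphi\varphi}\varphi'\psi,\qquad\theta=c+2\delta r/r+3\alpha\psi.$$

By (11), $Z\delta\Gamma=-2X\delta F'-r^2\varphi'\psi-\mu\eta/N$. Differentiating (3) twice gives

$$\begin{aligned}\delta^2\mathcal U={}&N\big[r^2(\delta\varphi')^2+2r\varphi'\delta r(2\delta\varphi'+\varphi'c)+\varphi'^2\delta r^2-y_0\delta\Gamma^2\big]\\&+2N'\big[(4\Gamma\delta F'-\delta r)\delta\Gamma+c(Z\delta\Gamma+2X\delta F')-X(F_{\varphi\varphi}\psi^2)'\big]\\&+\mu c_s^2(\eta'-B'\theta)^2/B'+2\mu\alpha\psi\eta'\\&+4\pi Nr^2\big[\rho(\alpha^2+\alpha_\varphi)\psi^2-p\,(2\alpha\psi\theta+\theta^2-c^2-2\delta r^2/r^2+3\alpha_\varphi\psi^2)\big].\end{aligned}\tag{B1}$$

The quantities $c$, $\delta r$ and $\theta$ contain no derivatives of $\Psi$, and $\delta\Gamma=-s\psi'$ up to undifferentiated terms. The coefficient of $\psi'^2$ is thus $N(r^2-y_0s^2)-8N'\Gamma F_\varphi s=Nr^2\Delta$, and there is no $\psi'\eta'$ term. This proves (16).

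*Compactness of $Q-Q_0$.* Let $\Xi=(r\psi',\psi,\eta'/r,\eta/r^2)$. The function $B'/c_s^2=4\pi r^2A^3\tilde h\,d\tilde n/d\tilde h$ is bounded by a multiple of $r^2$. Hardy's inequalities therefore give $\int|\Xi|^2d\ell\le CQ_0$.

Near the center, $s,\varphi',N',Z,Y$ are $O(r)$ and $X=O(r^2)$. Hence $c$ and $\theta$ are $O(|\Xi|)$, and $\delta\Gamma=-s\psi'+O(r|\Xi|)$. By (B1), the density of $Q-Q_0$ is $O(r)|\Xi|^2$ there.

At infinity, $s,\varphi',N'$ are $O(r^{-2})$, while $c$ and $\delta\Gamma$ are $O(|\Xi|/r)$. The density is $O(r^{-2})|\Xi|^2$ there.

On the remaining interval, which includes the surface, each term has a bounded coefficient and at least one undifferentiated factor. Rellich's theorem now shows that $Q-Q_0$ is compact on $\mathcal H$.

The same estimates give $|Q-Q_0|\le\frac12Q_0+CT$. So $Q$ is a closed semibounded form with respect to $T$, and it defines a self-adjoint operator. Its index is finite by compactness, so the negative spectrum consists of finitely many eigenvalues. These are the growing modes. Pairs with finite $T$ are dense in $\mathcal H$, so such modes exist exactly when $Q$ takes a negative value. If $Q$ is positive definite, compactness makes it equivalent to $Q_0$.

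*Null vectors.* For $0<R<\infty$ let $\mathcal H_R$ consist of the pairs that vanish for $r\ge R$, and let $\mathcal H_\infty=\mathcal H$. We claim that $Q$ has a nonzero kernel on $\mathcal H_R$ exactly when $J(R)=0$.

Inside the star, the Euler-Lagrange system of $Q$ has a four-dimensional solution space with a constant, nondegenerate Wronskian. For two solutions with finite energy near the center, the Wronskian is bounded by $Cr|\Xi_1||\Xi_2|$. It must vanish, because $1/r$ is not integrable. Such solutions therefore span at most two dimensions.

Differentiating the static family with respect to $\varphi_c$ and $\tilde h_c$ gives two of them. If $(\psi_a,\eta_a)$ is such a variation at fixed $r$, then in the gauge (13)

$$\psi=\frac{Z\Gamma}Y\psi_a,\qquad\eta=\eta_a-\frac{2XF_\varphi B'}Y\psi_a.$$

This transformation is invertible at every radius. The two solutions have finite energy at the center by Appendix A. They also have finite energy at the surface, because $\eta'-B'\theta=B'\delta\tilde h/(c_s^2\tilde h)$ with $\delta\tilde h$ bounded.

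At the surface $\eta=\delta M_b$. A solution with $\delta M_b=0$ continues uniquely to the exterior, with $\psi$ and its conjugate momentum continuous. The kernel on $\mathcal H_R$ thus consists of the combinations with $\psi_a(R)=\eta_a(R)=0$, which proves the claim.

*Proof of Theorem 1.* Suppose that $Q$ takes a negative value, and let $R_0$ be the supremum of the radii for which $Q\ge0$ on $\mathcal H_R$. The estimate at the center gives $R_0>0$. Density gives $R_0<\infty$ and $Q\ge0$ on $\mathcal H_{R_0}$.

Choose $R_n\downarrow R_0$ and $\Psi_n\in\mathcal H_{R_n}$ with $Q_0[\Psi_n]=1$ and $Q[\Psi_n]<0$. A weak limit $\Psi\in\mathcal H_{R_0}$ has $Q_0[\Psi]\le1$ and, by compactness, $(Q-Q_0)[\Psi]\le-1$. Hence $\Psi\ne0$ and $Q[\Psi]=0$. So $\Psi$ lies in the kernel on $\mathcal H_{R_0}$, and $J(R_0)=0$. This proves (b).

If $J(\infty)\ne0$, the kernel on $\mathcal H$ is trivial, so $Q\ge0$ implies stability. This proves (c) and, together with (b), one direction of (a). Conversely, a positive definite $Q$ has no kernel on any $\mathcal H_R$, so $J$ keeps the sign it has near the center. ∎

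## Appendix C: Proof of Theorem 2(a)

Choose a scale $d$ with $\xi=D/d\in[\frac12,2]$, and put $\tau=1/(\sqrt\beta\,d)$. All limits refer to $d,\tau\to0$. We match at a large fixed radius $1/z_1$ outside the star.

*Outer region.* In (A1) set $u=\sqrt\beta\varphi$, $\Pi=d\,\bar\xi$, $z=\tau\zeta$ and $G(u)=ue^{-u^2}$. Then $F_\varphi=\epsilon\lambda^2\tau d\,G$, and

$$\begin{aligned}u_\zeta&=\bar\xi/\Gamma,\\ \bar\xi_\zeta&=\tau\Omega\bar\xi/\Gamma-4\epsilon\lambda^2\tau^4G\big[(m\Omega\zeta^3)_\zeta-\tau m\Omega^2\zeta^3/\Gamma\big],\\ y\,m_\zeta&=-\tau d^2\bar\xi^2/2-4\epsilon\lambda^2\tau^4d^2m\Gamma(G\bar\xi\zeta^3)_\zeta.\end{aligned}\tag{C1}$$

The coupling enters $y$ and $\Omega$ only through $F_\varphi\Pi z^3=\epsilon\lambda^2\tau^4d^2G\bar\xi\zeta^3$.

For $\lambda=0$, the shift and reflection symmetries of $\varphi$ give the general solution

$$u=u_0+\xi_0\zeta e_1,\qquad\bar\xi=\xi_0e_2,\qquad m=M_0+d^2\xi_0^2z\,e_3.\tag{C2}$$

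The $e_i$ are smooth functions of $(z,d^2\xi_0^2,M_0)$, and $e_1=e_2=1$ at $z=0$. For small $z_1$ we can use (C2) as a change of variables in the full system on $0\le z\le z_1$.

As long as $|u_0|\le1$ and $\frac14\le\xi_0\le4$, the function $u$ grows linearly in $\zeta$. Every term containing $\lambda$ has a factor $G(u)$ or $G_u(u)$, multiplied by a function of polynomial growth. Solving (C1) for the derivatives gives

$$\frac{d}{d\zeta}(u_0,\xi_0,M_0)=\tau^4\Big(12\epsilon\lambda^2M_0^2\zeta^3G(u_0+\xi_0\zeta)+o(1),\;O(1),\;O(d^2)\Big).$$

Each error term, together with its first two derivatives in $(u_0,\xi_0,M_0)$, carries a further factor $e^{-c_0\zeta^2}$, with $c_0>0$ independent of $d$ and $\tau$.

Integrate from $\zeta=0$, where $(u_0,\xi_0,M_0)=(u_\infty,\xi,M)$, with $|u_\infty|\le\frac12$. By Gronwall's inequality the three variables change by $O(\tau^4)$ in $C^2$, so they stay in the stated range. At the matching radius, in $C^2$,

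$$\begin{gathered}u_0=u_\infty+\tau^4\Big[12\epsilon\lambda^2M^2\int_0^\infty\zeta^3G(u_\infty+\xi\zeta)\,d\zeta+o(1)\Big],\\ \xi_0=\xi+O(\tau^4),\qquad M_0=M+O(\tau^4d^2).\end{gathered}\tag{C3}$$

For $u_\infty=0$ the integral equals $3\sqrt\pi/(8\xi^4)$.

*Inner region.* Use $v=\varphi/d$. The sGB coupling enters through $F_\varphi/d=\epsilon\lambda^2ve^{-v^2/\tau^2}$. On $v>0$ this function is smooth in $(v,\tau)$ and vanishes to all orders at $\tau=0$. At $d=\tau=0$ and $M_b=M_{b*}$, the solution is $v=\xi_0\chi$, which is bounded away from zero for $r\le1/z_1$.

By the argument of Lemma 1, the inner solutions are those of the pure DEF model up to errors $O(\tau^\infty)$. Such errors are smaller than every power of $\tau$, together with their parameter derivatives. Label these solutions by $(\xi_0,M_b)$. Since $\varphi/d=\tau u$, Eq. (19) gives

$$\tau u_0=\xi_0H(d^2\xi_0^2,M_b)+O(\tau^\infty),\qquad M_0=M_{\rm DEF}(d\xi_0,M_b)+O(\tau^\infty),\tag{C4}$$

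where $M_{\rm DEF}(D,M_b)$ is the mass of the pure DEF solution.

*Matching.* Equate (C3) and (C4) with $u_\infty=0$. The first equation becomes

$$H(d^2\xi_0^2,M_b)=\epsilon\kappa(\tau/\xi)^5\big[(M/M_*)^2+o(1)\big].$$

Since $a\ne0$, the implicit function theorem determines $(\xi_0,M_b,M)$ as smooth functions of $\xi$. Using $\tau/\xi=1/(\sqrt\beta D)$ and expanding $H$ gives (23) in $C^2$. Solutions obtained with different $d$ agree on overlaps by local uniqueness, so they form one branch. The functions $y,\Delta,K$ tend to $1$ uniformly, so the stars are regular. For $d\sim\beta^{-1/4}$, the mass error $O(\tau^4d^2)$ is $O(\beta^{-3/2})$, as used in part (d).

*Stability.* For $r\le1/z_1$, the function $J/r^3$ is close to that of the threshold star and hence positive. In the outer region $B=M_b$, so $J$ is a positive constant times $\partial u/\partial\xi_0$, the derivative with respect to the inner label at fixed $M_b$.

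By (C4), this variation has $\delta\xi_0=1$, $\delta u_0=O(1/\tau)$ and $\delta M_0=o(1)$ at the matching radius. The estimates above then give $\delta\xi_0=1+O(\tau^3)$ and $\delta M_0=o(1)$ throughout the outer region. Hence

$$\delta u_\zeta=\delta(\xi_0e_2/\Gamma)=e_2/\Gamma+o(1)>0.$$

So $J$ decreases with $r$ in the outer region. By Theorem 1, the star is stable if $J(\infty)>0$ and unstable if $J(\infty)<0$.

Finally, (C3) and (C4) give $\partial\varphi_\infty/\partial\vartheta=-D(1+o(1))<0$ at fixed $\xi_0$. Differentiating $\varphi_\infty=0$ along the branch shows that $J(\infty)$ has the sign of $d\vartheta/dD$. ∎
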